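\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Reaction-diffusion equations in periodic media: a short proof of the Huygens principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Guo, Hamel and Rossi recently described how solutions of periodic reaction-diffusion-advection equations spread from an unbounded set $U$, for Fisher-KPP, ignition and bistable reactions. If the front speeds form the support function of their Wulff shape $\W_0$, the upper-level sets stay within a distance $o(t)$ of $U+t\W_0$. We give a short proof of this theorem under the same assumptions, and recover the formulas for the spreading set and the spreading speeds. The hard part is the upper bound for ignition and bistable reactions. We obtain it by following a level set backward in time. Each step is one comparison with a pulsating front, and the direction of the front is chosen as in Blackwell's approachability theorem.
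\end{abstract}

\tableofcontents

%--------------------------------------------------------------------

\section{Introduction and main results}\label{sec:intro}

This paper deals with the behavior as $t\to+\infty$ of solutions of
\begin{equation}\label{main}
\partial_tu=Lu+f(x,u),\quad t>0,\ x\in\R^N,\qquad Lu:=\dv(A(x)\nabla u)+q(x)\cdot\nabla u,
\end{equation}
in any dimension $N\ge1$. The following assumptions are in force everywhere. All coefficients are $\Z^N$-periodic in $x$. For some $\alpha\in(0,1)$, the matrix $A$ is $C^{1,\alpha}$, symmetric and positive definite. The drift $q$ is $C^1$, divergence free and of mean zero. Both $f$ and $\partial_sf$ belong to $C^{0,\alpha}(\R^N\times[0,1])$, and $f(\cdot,0)=f(\cdot,1)=0$. We put $f(x,s)=0$ for $s\notin[0,1]$, and we let $\Lambda>0$ be a Lipschitz constant of $f$ in $s$.

Given a measurable set $U\subset\R^N$, possibly unbounded, $u$ denotes the bounded solution of~\eqref{main} with
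\begin{equation}\label{initial}
u(0,\cdot)=\one_U,
\end{equation}
the indicator function of $U$, this datum being attained in $L^1_{loc}(\R^N)$. Thus $0\le u\le1$. The growth of the region where $u$ is close to $1$ is measured as follows.

\begin{definition}\label{def:W}
A set $\W$ equal to the interior of its closure is the spreading set of $u$ if, as $t\to+\infty$, $u(t,tx)\to1$ locally uniformly in $x\in\W$ and $u(t,tx)\to0$ locally uniformly in $x\in\R^N\setminus\overline\W$. A number $\omega(\xi)\in[0,+\infty]$ is the spreading speed of $u$ in the direction $\xi\in\Sph$ if $u(t,ct\xi)$ tends to $1$ when $0\le c<\omega(\xi)$ and to $0$ when $c>\omega(\xi)$.
\end{definition}

\subsection{Main hypotheses}

For the homogeneous equation and compactly supported data, Aronson and Weinberger~\cite{AW} showed that the spreading set is a ball whose radius is a planar front speed. Freidlin and G\"artner~\cite{FG} found the spreading speeds of periodic Fisher-KPP equations. Their formula was later expressed through the speeds of pulsating fronts \cite{BHNadin,BHN,W}, and Rossi~\cite{R1} extended it to other reactions.

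\begin{definition}\label{def:front}
A pulsating front with direction $e\in\Sph$ and speed $c>0$ is a classical solution $\phi_e:\R\times\R^N\to(0,1)$ of~\eqref{main} of the form $\phi_e(t,x)=\Phi_e(x,x\cdot e-ct)$, where $\Phi_e(x,r)$ is $\Z^N$-periodic in $x$ and tends, uniformly in $x$, to $1$ as $r\to-\infty$ and to $0$ as $r\to+\infty$.
\end{definition}

We consider the same three classes of reactions as~\cite{GHR2}.

\begin{hypothesis}[Fisher-KPP]\label{hyp:KPP}
$0<f(x,s)\le s\,\partial_sf(x,0)$ on $\R^N\times(0,1)$.
\end{hypothesis}

\begin{hypothesis}[ignition]\label{hyp:ign}
For some $0<\sigma<\varsigma<1$, the function $f$ vanishes on $\R^N\times[0,\sigma]$, is nonnegative on $\R^N\times[\sigma,1]$ and is positive on $\R^N\times(\varsigma,1)$. In addition, $f(\cdot,s)\not\equiv0$ whenever $\sigma<s<1$, and each $f(x,\cdot)$ is nonincreasing on $[\varsigma,1]$.
\end{hypothesis}

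\begin{hypothesis}[bistable]\label{hyp:bis}
For some $\sigma\in(0,1/2)$, each $f(x,\cdot)$ is nonincreasing on $[0,\sigma]$ and on $[1-\sigma,1]$, and $f(\cdot,s)$ takes a negative value whenever $0<s\le\sigma$. In addition, every direction carries a pulsating front with positive speed.
\end{hypothesis}

In all three cases there are pulsating fronts in each direction $e$ \cite{BH1,W}. We write $c^*(e)$ for their least speed in the Fisher-KPP case and for their unique speed otherwise. The function $c^*$ is positive and continuous on $\Sph$, see \cite{AG1,BHN} and \cite[Proposition~2.2]{GHR1}. Its Wulff shape is the bounded open convex set
$$\W_0:=\big\{x\in\R^N:\ x\cdot e<c^*(e)\text{ for all }e\in\Sph\big\}=\big\{r\xi:\ \xi\in\Sph,\ 0\le r<\omega_0(\xi)\big\},$$
where $\omega_0(\xi):=\min\{c^*(e)/(e\cdot\xi):e\in\Sph,\ e\cdot\xi>0\}$.

Let $B_r(x)$ be the open ball of center $x$ and radius $r$, and $B_r:=B_r(0)$. A solution is called \emph{invading} if it tends to $1$ locally uniformly as $t\to+\infty$. The following is known about localized data.

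\begin{proposition}\label{pro:known}
Under any of Hypotheses~\ref{hyp:KPP}--\ref{hyp:bis}, the solutions of~\eqref{main} with values in $[0,1]$ have these properties.
\begin{itemize}
\item[(i)] {\rm(\cite{DR}, \cite[Proposition~2.3]{GHR1})} There are $\theta\in(0,1)$ and $\rho>0$ such that a solution is invading as soon as its initial datum is at least $\theta$ on some ball of radius $\rho$.
\item[(ii)] {\rm(\cite{BHNadin,FG,R1,W})} Every invading solution with a compactly supported initial datum has spreading set $\W_0$.\footnote{The periodic statement in \cite{R1} is written under narrower assumptions. The form given here is the one drawn from the general Theorems~1.4--1.5 of \cite{R1} in \cite[Section~1.2]{GHR1}, and used as background in \cite[Section~1.1]{GHR2}; see also~\cite{R2}. We need it only for the lower bound.}
\end{itemize}
\end{proposition}

From now on, $(\theta,\rho)$ is any pair for which (i) holds.

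\subsection{Main results}

The theorems below require each half-space in the definition of $\W_0$ to touch $\W_0$:
\begin{equation}\label{S}
\forall\,e\in\Sph,\ \exists\,y\in\overline{\W_0},\qquad y\cdot e=c^*(e).
\end{equation}
Such a point $y$ is of the form $\omega_0(\xi)\xi$, so \eqref{S} says that every $e$ realizes the minimum defining $\omega_0(\xi)$ for some $\xi$. This is the assumption made in~\cite{GHR2}. It is shown there that it holds when $\partial\W_0$ is differentiable, and that it cannot be dropped.

Let $d$ and $d_H$ be the Euclidean and Hausdorff distances, with $d(x,\emptyset)=+\infty$, and set
$$U_\rho:=\{x\in U:\ d(x,\partial U)\ge\rho\}.$$
Our purpose is a short proof of the following Huygens principle.

\begin{theorem}[{\cite[Theorem~1.9]{GHR2}}]\label{th:level}
Let one of Hypotheses~\ref{hyp:KPP}--\ref{hyp:bis} and condition~\eqref{S} be satisfied. Suppose that $U_\rho\ne\emptyset$ and $d_H(U,U_\rho)<+\infty$. Then, for each $\lambda\in(0,1)$,
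$$d_H\big(\{x\in\R^N:u(t,x)>\lambda\}\,,\,U+t\W_0\big)=o(t)\quad\text{as }t\to+\infty.$$
\end{theorem}

The same estimates give the spreading set and speeds. Following~\cite{HR}, the bounded and unbounded directions of a set $S\subset\R^N$ are
$$\cB(S):=\Big\{\xi\in\Sph:\liminf_{\tau\to+\infty}\frac{d(\tau\xi,S)}\tau>0\Big\},\quad
\cU(S):=\Big\{\xi\in\Sph:\lim_{\tau\to+\infty}\frac{d(\tau\xi,S)}\tau=0\Big\}.$$
We write $\widehat x:=x/|x|$ for $x\neq0$, and we introduce the closed cone
$$\Gamma:=\{0\}\cup\{r\xi:\ r>0,\ \xi\in\cU(U)\}.$$

\begin{theorem}[{\cite[Theorems~1.10 and~1.12]{GHR2}}]\label{th:set}
Let one of Hypotheses~\ref{hyp:KPP}--\ref{hyp:bis} and condition~\eqref{S} be satisfied. Suppose that $U_\rho\ne\emptyset$ and $\cB(U)\cup\cU(U_\rho)=\Sph$. Then $u$ has the spreading set $\W=\Gamma+\W_0$. Its spreading speed in the direction $\xi$ is
\begin{equation}\label{speed}
\omega(\xi)=\sup_{z\in\Gamma}\frac{\omega_0(\widehat{\xi-z})}{|\xi-z|}\in[\omega_0(\xi),+\infty)\ \text{ if }\xi\in\cB(U),\qquad\omega(\xi)=+\infty\ \text{ otherwise},
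\end{equation}
and $\W=\{r\xi:\xi\in\Sph,\ 0\le r<\omega(\xi)\}$.
\end{theorem}

In the homogeneous case, results of this kind are due to Hamel and Rossi~\cite{HR}. In periodic media they are closely related to homogenization. Barles and Souganidis~\cite{BS} obtained a Hamilton--Jacobi limit for bistable equations. Lin and Zlato\v s~\cite{LZ} did so for $\partial_tu=\Delta u+f(x,u)$ with an ignition reaction. Both works use the theory of viscosity solutions, although \cite{LZ} also has a more direct argument for convex initial sets under~\eqref{S}. We refer to~\cite{AG2} for monostable reactions with convex initial sets, and to~\cite{Z} for Fisher-KPP reactions.

\subsubsection*{Strategy of the proofs and outline of the paper}

The difficulty is to show that $u$ is small outside $U+\beta t\W_0$ for $\beta>1$, when the reaction is of ignition or bistable type. In~\cite{GHR2} this is done with retracting solutions. Their analysis involves $C^1$ and polyhedral approximations of $\W_0$, limits of translated solutions and a Liouville theorem. The ignition case further requires a perturbation of the reaction and uniform estimates on a family of principal eigenfunctions. None of these tools is used here, and the two cases are treated together.

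Suppose that $u(t,x)$ is not small, and let $\tau$ be large. For any direction $e$ that we choose, comparison with the front $\phi_e$ produces a point $x-\tau z$ at which $u(t-\tau,\cdot)$ is not small, where $z$ is bounded and $z\cdot e$ is at most about $c^*(e)$. After $n$ steps of duration $t/n$ we arrive in $U$. A single step controls only one component of $z$. However, if each $e$ points along the error accumulated so far, the average of the vectors $z$ lies within $O(n^{-1/2})$ of $\overline{\W_0}$. This is the desired bound.

That choice of directions is Blackwell's strategy for approaching a convex set in a repeated game~\cite{B}, in a form without projections similar to that of Bernstein and Shimkin~\cite{BeS}. The single step is a localized version of the ``exclusive front speed'' property of~\cite{LZ}, and its barrier is of Fife--McLeod type~\cite{FM}. Discrete time steps in spreading problems are familiar from Weinberger's work~\cite{W}. To our knowledge, the use of Blackwell's argument in this problem is new. For the two easy estimates, namely the lower bound and the Fisher-KPP upper bound, we follow the ideas of~\cite{GHR2}.

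Section~\ref{sec:prelim} fixes notation and constructs the barrier. The lower and upper estimates are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and the theorems are deduced in Section~\ref{sec:proofs}. Beyond standard parabolic theory, we rely only on the facts recalled above and on Proposition~\ref{pro:fronts}. All of them predate~\cite{GHR2}.

%--------------------------------------------------------------------

\section{Preliminaries}\label{sec:prelim}

\subsection{The gauge of the Wulff shape}

Set
$$\gamma(x):=\max_{e\in\Sph}\frac{x\cdot e}{c^*(e)},\qquad R:=\max_{\Sph}c^*.$$
The function $\gamma$ is Lipschitz continuous and positively homogeneous of degree one. It satisfies $\W_0=\{\gamma<1\}$, and $\gamma(x)=|x|/\omega_0(\widehat x)\ge|x|/R$ for $x\neq0$. In particular $\W_0\subset B_R$. For a nonempty set $S\subset\R^N$, the function $\gamma_S(x):=\inf_{y\in S}\gamma(x-y)$ has the same Lipschitz bound as $\gamma$, and
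\begin{equation}\label{gauge}
S+r\W_0=\{\gamma_S<r\}\qquad\text{for all }r>0.
\end{equation}

\subsection{Some planar-like supersolutions}

We recall two classical facts.

\begin{proposition}\label{pro:fronts}
Let $e\in\Sph$.
\begin{itemize}
\item[(i)] Under Hypothesis~\ref{hyp:KPP}, there are $\lambda_e>0$ and a periodic function $\chi_e\in C^2(\R^N)$ with $\min\chi_e=1$ such that $\chi_e(x)\exp\big(-\lambda_e(x\cdot e-c^*(e)t)\big)$ solves the linear equation $\partial_tv=Lv+\partial_sf(x,0)v$.
\item[(ii)] Under Hypothesis~\ref{hyp:ign} or~\ref{hyp:bis}, $\partial_t\phi_e>0$ in $\R\times\R^N$.
\end{itemize}
\end{proposition}

Part (i) restates the eigenvalue formula for the minimal speed \cite{BHN,W}. Part (ii) is the time-monotonicity theorem for invasion fronts of~\cite{BH2} (Theorem~1.10 in the arXiv version), combined with the strong maximum principle for $\partial_t\phi_e$. It is stated under the present assumptions in \cite[Proposition~2.2]{GHR1}.

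By (ii), a front that is slightly accelerated can also be slightly raised.

\begin{lemma}\label{lem:barrier}
Assume Hypothesis~\ref{hyp:ign} or~\ref{hyp:bis}, and let $e\in\Sph$ and $c>c^*(e)$. There is $\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and $b\in\R$, the function
$$\psi(t,x):=\Phi_e(x,x\cdot e-ct+b)+\delta$$
satisfies $\partial_t\psi\ge L\psi+f(x,\psi)$ in $\R\times\R^N$.
\end{lemma}

\begin{proof}
Choose $s_0\in(0,1/2)$ so that every $f(x,\cdot)$ is nonincreasing on $(-\infty,2s_0]$ and on $[1-s_0,+\infty)$. The set $\Sigma:=\{s_0\le\phi_e\le1-s_0\}$ and the function $\partial_t\phi_e$ are invariant under the maps $(t,x)\mapsto(t+k\cdot e/c^*(e),x+k)$, $k\in\Z^N$. Moreover $\Sigma\cap(\R\times[0,1]^N)$ is compact. Hence $m:=\inf_\Sigma\partial_t\phi_e>0$.

Put $\kappa:=c/c^*(e)>1$ and $\delta_0:=\min\{s_0,(\kappa-1)m/\Lambda\}$. Evaluating $\phi_e$ and $\partial_t\phi_e$ at $(\kappa t-b/c^*(e),x)$, we have $\psi=\phi_e+\delta$ and
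$$\partial_t\psi-L\psi-f(x,\psi)=(\kappa-1)\,\partial_t\phi_e+f(x,\phi_e)-f(x,\phi_e+\delta).$$
Outside $\Sigma$, the right-hand side is nonnegative by the monotonicity of $f$. On $\Sigma$, it is at least $(\kappa-1)m-\Lambda\delta\ge0$.
\end{proof}

Below we compare bounded solutions with nonnegative supersolutions, which may be unbounded. The difference is then bounded from above, so the usual comparison principle in $\R^N$ applies.

%--------------------------------------------------------------------

\section{Lower estimates on the upper-level sets}\label{sec:lower}

The lower bound is Proposition~\ref{pro:known}(ii), made uniform with respect to the starting point.

\begin{proposition}\label{pro:lower}
Assume one of Hypotheses~\ref{hyp:KPP}--\ref{hyp:bis} and $U_\rho\ne\emptyset$. For every $\beta\in(0,1)$,
$$\inf\big\{u(t,x):\ x\in U_\rho+\beta t\W_0\big\}\to1\quad\text{as }t\to+\infty.$$
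\end{proposition}

\begin{proof}
Let $v_{a,r}$ be the solution with initial datum $\one_{B_r(a)}$, where $a\in[0,1]^N$. Since $v_{a,\rho}$ is invading, it exceeds $\theta$ on $\overline{B_\rho}$ at some positive time. By continuous dependence on the datum, so does $v_a:=v_{a,r_a}$ for some $r_a<\rho$. Thus $v_a$ is invading, and its spreading set is $\W_0$. Choose a finite set $F\subset[0,1]^N$ such that the balls $B_{\rho-r_a}(a)$, $a\in F$, cover $[0,1]^N$.

Write any $x_0\in U_\rho$ as $k+y$ with $k\in\Z^N$ and $y\in[0,1]^N$, and take $a\in F$ with $|y-a|<\rho-r_a$. Then $B_{r_a}(k+a)\subset B_\rho(x_0)\subset U$. By periodicity and comparison,
$$u(t,x_0+tz)\ge v_a\big(t,t(z+y/t)\big)\qquad\text{for all }t>0,\ z\in\R^N.$$
For $z\in\beta\W_0$, $y\in[0,1]^N$ and $t$ large, the point $z+y/t$ stays in a fixed compact subset of $\W_0$. As $F$ is finite, the right-hand side tends to $1$ uniformly in $x_0$ and $z$.
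\end{proof}

%--------------------------------------------------------------------

\section{Upper estimates on the upper-level sets}\label{sec:upper}

This section proves the matching bound from above.

\begin{proposition}\label{pro:upper}
Assume one of Hypotheses~\ref{hyp:KPP}--\ref{hyp:bis} and~\eqref{S}. Let $\beta>1$ and $\eta>0$. Then, for all $t$ large enough,
$$\{x\in\R^N:u(t,x)\ge\eta\}\subset U+\beta t\W_0.$$
\end{proposition}

\subsection{The Fisher-KPP case}

\begin{proof}[Proof of Proposition~\ref{pro:upper} under Hypothesis~\ref{hyp:KPP}]
Fix $\beta'\in(1,\beta)$. The compact set $\{\gamma=\beta\}$ is covered by the half-spaces $\{z:z\cdot e>\beta'c^*(e)\}$, hence by those with $e$ in a finite set $E\subset\Sph$. By homogeneity, these also cover $\{\gamma\ge\beta\}$.

Let $x\notin U+\beta t\W_0$. Every $y\in U$ satisfies $\gamma(x-y)\ge\beta t$, so $(x-y)\cdot e>\beta'c^*(e)t$ for some $e\in E$. Consequently, the function
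$$v(s,y):=\sum_{e\in E}\chi_e(y)\exp\Big(\lambda_e\big[(x-y)\cdot e+c^*(e)(s-\beta't)\big]\Big)$$
satisfies $v(0,\cdot)\ge\one_U$. It solves the linear equation of Proposition~\ref{pro:fronts}(i), of which $u$ is a subsolution. Therefore
$$u(t,x)\le v(t,x)\le\sum_{e\in E}\|\chi_e\|_\infty\exp\big(-(\beta'-1)\lambda_ec^*(e)t\big).$$
This bound does not depend on $x$, and it is less than $\eta$ for large $t$.
\end{proof}

\subsection{One step backward in time}

For the rest of the section we assume Hypothesis~\ref{hyp:ign} or~\ref{hyp:bis}. The function $\langle y\rangle:=\sqrt{1+|y|^2}$ has bounded first and second derivatives. We can therefore fix $M>1$, depending only on $A$, $q$ and $\Lambda$, such that
\begin{equation}\label{M}
(L+\Lambda)\exp\langle\,\cdot-x\rangle\le(M-1)\exp\langle\,\cdot-x\rangle\qquad\text{for every }x\in\R^N.
\end{equation}

\begin{lemma}\label{lem:step}
For all $\eps,\eta>0$ there are $\delta,T>0$ with the following property. If $t\ge0$, $\tau\ge T$, $x\in\R^N$ and $u(t+\tau,x)\ge\eta$, then for every $e\in\Sph$ there is $z\in\R^N$ such that
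\begin{equation}\label{step}
|z|\le M,\qquad z\cdot e\le c^*(e)+4\eps,\qquad u(t,x-\tau z)\ge\delta.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one fixed direction $e$, with $3\eps$ in place of $4\eps$ and with $\delta,T$ depending on $e$. Indeed, since $|z|\le M$ and $c^*$ is continuous, the same $\delta,T,z$ then give~\eqref{step} for all directions in a neighborhood of $e$ depending only on $e$ and $\eps$. Finitely many such neighborhoods cover $\Sph$, and we keep the least $\delta$ and the largest~$T$.

So fix $e$ and let $c:=c^*(e)+\eps$. Take $\delta:=\min\{\delta_0,\eta/3\}$, with $\delta_0$ from Lemma~\ref{lem:barrier}. Choose $T>0$ so large that
$$\Phi_e(\cdot,r)\ge1-\delta\ \text{ for }r\le-\eps T,\qquad\Phi_e(\cdot,r)<\delta\ \text{ for }r\ge\eps T,\qquad\exp(1-T)<\delta.$$
Given $\tau\ge T$ and $x\in\R^N$, define
\begin{align*}
\psi(s,y)&:=\Phi_e\big(y,(y-x)\cdot e+c(\tau-s)+\eps\tau\big)+\delta,\\
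w(s,y)&:=\exp\big(\langle y-x\rangle+(M-1)s-M\tau\big).
\end{align*}
By Lemma~\ref{lem:barrier} and~\eqref{M}, the sum $\psi+w$ is a supersolution of~\eqref{main}:
$$(\partial_s-L)(\psi+w)\ge f(y,\psi)+\Lambda w\ge f(y,\psi+w).$$

Suppose that the required $z$ does not exist. Then $u(t,\cdot)\le\psi(0,\cdot)+w(0,\cdot)$. To see this, consider any point $y=x-\tau z$.
\begin{itemize}
\item If $|z|>M$, then $w(0,y)\ge1$.
\item If $z\cdot e>c^*(e)+3\eps=c+2\eps$, then the second argument of $\Phi_e$ in $\psi(0,y)$ is less than $-\eps\tau$, so $\psi(0,y)\ge1$.
\item Otherwise, $u(t,y)<\delta\le\psi(0,y)$ by our supposition.
\end{itemize}
The comparison principle now gives
$$u(t+\tau,x)\le\psi(\tau,x)+w(\tau,x)=\Phi_e(x,\eps\tau)+\delta+\exp(1-\tau)<3\delta\le\eta,$$
which is a contradiction.
\end{proof}

\subsection{Choosing the directions}

\begin{proof}[Proof of Proposition~\ref{pro:upper} under Hypothesis~\ref{hyp:ign} or~\ref{hyp:bis}]
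Let $D:=M+R$. Since $\overline{\W_0}$ is a compact subset of the open set $\beta\W_0$, there is an integer $n\ge1$ such that
\begin{equation}\label{n}
\overline{\W_0}+\overline{B_{(D+1)/\sqrt n}}\subset\beta\W_0.
\end{equation}
Set $\eta_0:=\eta$. For $j=0,\dots,n-1$, let $\eta_{j+1}$ and $T_j$ be the numbers $\delta$ and $T$ that Lemma~\ref{lem:step} associates with $\eps=1/(4n)$ and $\eta_j$. Let $t\ge n\max_jT_j$ and $\tau:=t/n$, and suppose that $u(t,x)\ge\eta$.

Starting from $x_0:=x$ and $p_0:=0$, we construct points $x_j$ and error vectors $p_j$, for $0\le j\le n$, such that
$$u(t-j\tau,x_j)\ge\eta_j.$$
Given $x_j$ and $p_j$ with $j<n$, choose $e_j\in\Sph$ with $p_j=|p_j|\,e_j$. By~\eqref{S}, there is $y_j\in\overline{\W_0}$ with $y_j\cdot e_j=c^*(e_j)$. Lemma~\ref{lem:step} in the direction $e_j$ then provides $z_j$ with
$$|z_j-y_j|\le D,\qquad(z_j-y_j)\cdot e_j\le\frac1n,\qquad u\big(t-(j+1)\tau,\,x_j-\tau z_j\big)\ge\eta_{j+1}.$$
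We put $x_{j+1}:=x_j-\tau z_j$ and $p_{j+1}:=p_j+z_j-y_j$.

Since $|p_j|\le nD$, we have
$$|p_{j+1}|^2=|p_j|^2+2|p_j|\,(z_j-y_j)\cdot e_j+|z_j-y_j|^2\le|p_j|^2+2D+D^2.$$
Hence $|p_n|\le(D+1)\sqrt n$. On the other hand $u(0,x_n)\ge\eta_n>0$, which means that $x_n\in U$. Finally,
$$x=x_n+\tau\sum_{j=0}^{n-1}z_j=x_n+t\,\Big(\frac1n\sum_{j=0}^{n-1}y_j+\frac{p_n}n\Big).$$
The average of the $y_j$ belongs to the convex set $\overline{\W_0}$. By~\eqref{n}, $x\in U+\beta t\W_0$.
\end{proof}

\begin{remark}{\rm
Condition~\eqref{S} served only to choose $y_j$, and the inequality $y_j\cdot e_j\ge c^*(e_j)$ would have been enough. Without~\eqref{S}, the same proof therefore shows that, in the ignition and bistable cases, the upper-level sets lie within $o(t)$ of $U+tK$ for every compact convex set $K$ whose support function is at least $c^*$. The $o(t)$ does not depend on $U$.}
\end{remark}

%--------------------------------------------------------------------

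\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:level}]
Let $\eps\in(0,1)$. By Propositions~\ref{pro:lower} and~\ref{pro:upper}, for all large~$t$,
$$U_\rho+(1-\eps)t\W_0\ \subset\ \{x:u(t,x)>\lambda\}\ \subset\ U+(1+\eps)t\W_0.$$
Each point of the last set is within distance $\eps Rt$ of $U+t\W_0$. Each point of $U+t\W_0$ is within distance $d_H(U,U_\rho)+\eps Rt$ of the first set. The Hausdorff distance in the statement is thus at most $d_H(U,U_\rho)+\eps Rt$ for large $t$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:set}]
The inclusions $\cU(U_\rho)\subset\cU(U)\subset\Sph\setminus\cB(U)$ always hold, and our assumption makes them equalities. We claim that, for every $x\in\R^N$,
\begin{equation}\label{limit}
\gamma_\Gamma(x)\le\liminf_{t\to+\infty}\frac{\gamma_U(tx)}t\le\limsup_{t\to+\infty}\frac{\gamma_{U_\rho}(tx)}t\le\gamma_\Gamma(x).
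\end{equation}
The middle inequality comes from $U_\rho\subset U$. If $z\in\Gamma$, then $d(tz,U_\rho)=o(t)$, so $\gamma_{U_\rho}(tx)\le t\gamma(x-z)+o(t)$. This gives the last inequality. For the first one, take $t_k\to+\infty$ and $y_k\in U$ such that $\gamma(x-y_k/t_k)$ tends to the lower limit, which is finite. Along a subsequence, $y_k/t_k$ converges to some $z$. Then $d(t_kz,U)=o(t_k)$, so either $z=0$ or $\widehat z\notin\cB(U)$. In both cases $z\in\Gamma$, and the lower limit equals $\gamma(x-z)\ge\gamma_\Gamma(x)$.

Both quotients in~\eqref{limit} are Lipschitz continuous in $x$, uniformly in $t$. They therefore converge to $\gamma_\Gamma$ locally uniformly. By~\eqref{gauge} and Propositions~\ref{pro:lower} and~\ref{pro:upper}, it follows that $u(t,tx)$ tends to $1$ locally uniformly in $\{\gamma_\Gamma<1\}=\Gamma+\W_0=\W$, and to $0$ locally uniformly in $\{\gamma_\Gamma>1\}$.

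As $\Gamma$ is a cone, the continuous function $\gamma_\Gamma$ is positively homogeneous. Hence $\overline\W=\{\gamma_\Gamma\le1\}$, and the interior of this set is $\W$. So $\W$ is the spreading set, the spreading speed is $\omega(\xi)=1/\gamma_\Gamma(\xi)$, and $\W=\{r\xi:\xi\in\Sph,\ 0\le r<\omega(\xi)\}$. If $\xi\notin\cB(U)$, then $\xi\in\Gamma$ and $\gamma_\Gamma(\xi)=0$. If $\xi\in\cB(U)$, then $0<d(\xi,\Gamma)/R\le\gamma_\Gamma(\xi)\le\gamma(\xi)$. Formula~\eqref{speed} now follows from $1/\gamma(x)=\omega_0(\widehat x)/|x|$.
\end{proof}

%--------------------------------------------------------------------

\begin{thebibliography}{99}

\bibitem{AG1} M. Alfaro, T. Giletti, Varying the direction of propagation in reaction-diffusion equations in periodic media, \emph{Netw. Heterog. Media} 11 (2016), 369--393.

\bibitem{AG2} M. Alfaro, T. Giletti, Asymptotic analysis of a monostable equation in periodic media, \emph{Tamkang J. Math.} 47 (2016), 1--26.

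\bibitem{AW} D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BS} G. Barles, P. E. Souganidis, A new approach to front propagation problems: theory and applications, \emph{Arch. Ration. Mech. Anal.} 141 (1998), 237--296.

\bibitem{BH1} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, \emph{Comm. Pure Appl. Math.} 55 (2002), 949--1032.

\bibitem{BH2} H. Berestycki, F. Hamel, Generalized transition waves and their properties, \emph{Comm. Pure Appl. Math.} 65 (2012), 592--648; arXiv:1012.0794.

\bibitem{BHNadin} H. Berestycki, F. Hamel, G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, \emph{J. Funct. Anal.} 255 (2008), 2146--2189.

\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili, The speed of propagation for KPP type problems. I: Periodic framework, \emph{J. Eur. Math. Soc.} 7 (2005), 173--213.

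\bibitem{BeS} A. Bernstein, N. Shimkin, Response-based approachability with applications to generalized no-regret problems, \emph{J. Mach. Learn. Res.} 16 (2015), 747--773; arXiv:1312.7658.

\bibitem{B} D. Blackwell, An analog of the minimax theorem for vector payoffs, \emph{Pacific J. Math.} 6 (1956), 1--8.

\bibitem{DR} R. Ducasse, L. Rossi, Blocking and invasion for reaction-diffusion equations in periodic media, \emph{Calc. Var. Partial Differential Equations} 57 (2018); arXiv:1711.07389.

\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

\bibitem{FG} M. I. Freidlin, J. G\"artner, On the propagation of concentration waves in periodic and random media, \emph{Soviet Math. Dokl.} 20 (1979), 1282--1286.

\bibitem{GHR1} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: convergence to pulsating fronts, arXiv:2505.19726.

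\bibitem{GHR2} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.

\bibitem{HR} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.

\bibitem{LZ} J. Lin, A. Zlato\v s, Stochastic homogenization for reaction-diffusion equations, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 813--871.

\bibitem{R1} L. Rossi, The Freidlin--G\"artner formula for general reaction terms, \emph{Adv. Math.} 317 (2017), 267--298.

\bibitem{R2} L. Rossi, Freidlin--G\"artner formula and asymptotic profile in reaction-diffusion equations, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (2025), Expos\'e VIII.

\bibitem{W} H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002), 511--548.

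\bibitem{Z} A. Zlato\v s, Homogenization for time-periodic KPP reactions, arXiv:2203.15962.

\end{thebibliography}

\end{document}
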